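\documentclass[aps,prd,twocolumn,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\GSM}{\Gamma_H^{\rm SM}}
\newcommand{\sSI}{\sigma^{\rm SI}_{\chi p}}
\newcommand{\Rinv}{R_{\rm inv}}

\begin{document}

\title{A dispersive LHC bound on Higgs--portal dark matter of any spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
LHC limits on invisible Higgs decays are routinely converted into limits on the
scattering of dark matter on nucleons. The conversion has so far required a
particular effective operator or a particular ultraviolet completion. We derive
a bound, in closed form, that requires neither. It holds for dark matter of any
spin $J$ and for any number of mediators, weakly or strongly coupled, above a
scale $\Lambda$. It extends to masses above half the Higgs mass, and its only
collider input is the Higgs signal strength. We find that the cross section of
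light dark matter is always suppressed by the $4J$-th power of its mass. For
$\Lambda\geq1$~TeV and weak rescattering of the dark matter below $\Lambda$,
the ATLAS limits on light fermions and vectors hold in every completion to
within a factor of 1.5, whereas the limit on scalars does not. For $J\geq1$ the
same argument restricts the rate of Higgs decays to dark matter, and for large
enough $\Lambda$ it does so more tightly than direct searches or global fits.
\end{abstract}

\maketitle

\section*{Introduction}

The overall event rate of the Higgs boson is now known to about five percent.
Relative to the Standard Model (SM), ATLAS finds \cite{ATLASmu}
\begin{equation}
\mu=0.990^{+0.053}_{-0.051}.
\label{e.mu}
\end{equation}
This leaves limited room for a dark sector that communicates with ordinary
matter through the Higgs field. In such Higgs--portal models the dark matter
particle $\chi$ can be produced in Higgs decays, and it scatters on nucleons by
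Higgs exchange.

Djouadi, Falkowski, Mambrini and Quevillon \cite{DFMQ} used monojet searches to
constrain the invisible rate
\begin{equation}
\Rinv=\frac{\sigma(pp\to H)\,{\rm BR}(H\to{\rm inv})}{\sigma(pp\to H)_{\rm SM}},
\end{equation}
obtaining $\Rinv\leq1.1$ at 95\% confidence level (CL). Following
Ref.~\cite{DLMQ}, they also converted the limit ${\rm BR}(H\to{\rm inv})<0.2$
from the visible channels into a limit on the spin--independent cross section
$\sSI$. For this they chose one operator for each of the spins $0$, $\frac12$
and $1$. The inputs have improved greatly since then. Direct searches now give
$0.107$ \cite{ATLASinv} and $0.15$ \cite{CMSinv}, and a fit to the visible
channels gave $0.062$ \cite{BP}; see also Refs.~\cite{ATLASmu,Gfitter}.

The conversion, however, is still done model by model. Baek, Ko and Park
\cite{BKP} pointed out that it changes once the fermion and vector operators
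are completed by a dark Higgs boson, and the vector curve was for a time
dropped from LHC publications. Later studies identified completions in which
the effective description is accurate \cite{ADK,Zaazoua}. ATLAS now shows the
three effective curves, assuming mediators above the TeV scale, together with
benchmark curves for a dark $U(1)$ model \cite{ATLASinv}. Higher spins have
been treated for specific effective couplings \cite{Criado,FIM}. These results
do not tell us how large $\sSI$ can be in a general Higgs--portal theory. The
decay and the scattering probe a form factor at two different points,
$s=M_H^2$ and $s=0$, and a particle with spin has several form factors.

In this letter we answer that question with unitarity and analyticity. Let
$\chi$ have spin $J$, and let the rest of the dark sector enter the form
factors only above a scale $\Lambda>2M_\chi$. Our main result is
Eq.~(\ref{e.main}). For a self--conjugate particle with
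$M_\chi\ll M_H\ll\Lambda$ and negligible rescattering, it reads
\begin{align}
\sSI\leq{}&(1-\mu)\,\frac{8f_N^2m_p^4\,M_\chi^{4J}}{v^2(M_\chi+m_p)^2}
\binom{4J}{2J}\nonumber\\
&\times\left[\frac{\GSM}{(\mu+a)M_H^{4J+3}}+\frac{1}{(2\Lambda)^{4J+2}}\right],
\label{e.simple}
\end{align}
where $a=(\GSM/M_H)(2\Lambda/M_H)^{4J-2}$, $v=246$~GeV, and $f_Nm_p/v$ is the
Higgs--nucleon coupling. In the same regime we show that $H\to\chi\chi$
contributes at most $(1-\mu)/(1+a\mu)$ to $\Rinv$. These are improvements in
the theory. We do not reanalyze collider data, and we do not lower the
experimental limit on the inclusive invisible rate.

Our tools are known. Unitarity bounds on form factors go back to Meiman and
Okubo \cite{Okubo} and are standard in flavor physics \cite{BGL}. We treat
rescattering as in Ref.~\cite{Caprini}. The spectral representation of the
Higgs propagator has been applied to new physics in, for example,
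Refs.~\cite{vdB,Hhat,HMS}. To our knowledge, the inequality~(\ref{e.spin}) for
arbitrary spin and the bounds that we draw from it are new.

We first relate the Higgs rates to a single form factor of $\chi$. We then
derive the dispersive constraint and apply it to invisible decays. After that
we obtain the bound on direct detection and compare it with existing limits,
and we end with a summary.

\section*{Higgs rates and the dark matter form factor}

We consider a sector of SM singlets coupled through
\begin{equation}
\Delta{\cal L}=-H^\dagger H\,{\cal O},\qquad H^\dagger H=\tfrac12(v+h)^2,
\end{equation}
and make the following assumptions.
\begin{itemize}
\item The portal is renormalizable: the scalar operator ${\cal O}$ has
dimension at most two in the ultraviolet. The particle $\chi$ may be elementary
or composite.
\item Correlators of the dark sector are kept exactly, including their mixing
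with $h$. Loops of SM fields are neglected in the $h$ propagator and the $\chi$
form factors, and the 125~GeV boson is treated as narrow. The usual conversion
makes the same approximations for the SM fields.
\item The form factors are analytic in the cut $s$ plane and polynomially
bounded. Below $s=\Lambda^2$, their only singularities are the Higgs pole and
the rescattering cut that starts at $4M_\chi^2$.
\end{itemize}
Thus $\Lambda$ lies below the lightest dark scalar, or below the threshold of
the particles that generate the coupling through loops. Some condition of this
kind is unavoidable, because a light mediator of mass $M$ enhances $\sSI$ by
$(M_H/M)^4$ at fixed Higgs rates \cite{BKP}.

The propagator of $h$ is $D(s)=[M_0^2-s-v^2\Pi(s)]^{-1}$, where $\Pi$ is the
two--point function of ${\cal O}$. In the upper half plane ${\rm Im}\,\Pi\geq0$,
and $\Pi(s)/s\to0$ as $s\to i\infty$. Hence ${\rm Im}\,D>0$ and $D\to-1/s$,
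which gives the K\"all\'en--Lehmann sum rule
\begin{equation}
D(s)=\int\frac{\rho(s')\,ds'}{s'-s},\qquad\rho\geq0,\qquad\int\rho\,ds=1 .
\label{e.sum}
\end{equation}
Let $Z\leq1$ be the weight of the 125~GeV peak. All couplings of this state to
SM particles are rescaled by $\sqrt Z$. If $\Gamma_H$ is its total width, then
$\mu=Z^2\GSM/\Gamma_H$ and $\Rinv=Z\Gamma_{\rm inv}/\Gamma_H$. Since the
branching fractions add up to at most one,
\begin{equation}
\mu+\Rinv\leq Z,\qquad
\frac{Z\Gamma_{\rm inv}}{\GSM}=\frac{Z^2\Rinv}{\mu}.
\label{e.rates}
\end{equation}
The familiar indirect limit $\Rinv\leq1-\mu$ is contained in the first relation.

Both the production and the scattering of dark matter are governed by
${\cal A}=\langle\chi(p_1)\chi(p_2)|h(0)|0\rangle$, with $s=(p_1+p_2)^2$. Put
$n=2J$. We write the polarization of each particle as the $n$-th symmetric
power of a two--component spinor $\xi=(u,d)$,
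\begin{equation}
\xi^{\otimes n}=\sum_{j=0}^n\binom nj^{1/2}u^jd^{\,n-j}\,|J,j-J\rangle .
\label{e.pol}
\end{equation}
The two basic invariants are the scalar and pseudoscalar bilinears of the Dirac
spinors built on $\xi_1$ and $\xi_2$, divided by $2M_\chi$. We call them $X$
and $Y$. In the notation of Ref.~\cite{AHH} they are
$(\langle{\bf12}\rangle\pm[{\bf12}])/2M_\chi$. In the center of mass frame,
with both spins quantized along $\vec p_1$, they are, up to phases,
\begin{align}
X&=\frac{\sqrt{s-4M_\chi^2}}{2M_\chi}\,(u_1d_2+d_1u_2),\nonumber\\
Y&=\frac{\sqrt s}{2M_\chi}\,(u_1d_2-d_1u_2).
\label{e.XY}
\end{align}
The general matrix element, with no assumption about CP, is
\begin{equation}
{\cal A}=\sum_{k=0}^nG_k(s)\,X^{n-k}Y^k .
\label{e.ff}
\end{equation}

The $G_k$ are free of kinematic singularities. Indeed, the Dirac equation
reduces any invariant polynomial in the spinors and momenta to a polynomial in
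$s$, $X$, $Y$, $T_1=\langle{\bf1}|p_2|{\bf1}]$ and
$T_2=\langle{\bf2}|p_1|{\bf2}]$. Because the two spins are equal, $T_1$ and
$T_2$ occur with equal powers. Now $T_i\propto\sqrt{s(s-4M_\chi^2)}\,u_id_i$,
so $T_1T_2$ is a constant times $sX^2-(s-4M_\chi^2)Y^2$. It can therefore be
eliminated without dividing by a function of $s$. The structures in
Eq.~(\ref{e.ff}) thus form a basis of the polynomial covariants, and an
analytic amplitude has analytic coefficients in such a basis \cite{Hepp}.

The form factor $G\equiv G_0$, which is real below threshold because $h$ is
hermitian, plays two roles. The first is in scattering. At zero momentum
transfer the pseudoscalar bilinear vanishes and $X$ becomes
$\xi_2^\dagger\xi_1$. Hence $\langle\chi|h|\chi\rangle$ is $G(0)$ times the
unit matrix in spin space. The amplitude on a proton is $2f_Nm_p^2G(0)/v$, and
\begin{equation}
\sSI=\frac{f_N^2m_p^4\,G(0)^2}{4\pi v^2(M_\chi+m_p)^2}.
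\label{e.sigma}
\end{equation}

The second role is in production. Set $\xi_1=\xi_2=(u,d)$. Then $Y=0$, and
\begin{equation}
{\cal A}=G(s)\,\frac{(s-4M_\chi^2)^{n/2}}{M_\chi^n}\,u^nd^{\,n}.
\end{equation}
The spin state of the pair is now $\xi^{\otimes2n}$, which has the maximal
total spin $n$. By Eq.~(\ref{e.pol}), the coefficient of $u^nd^{\,n}$ in this
state is $\sqrt{b_n}\,|n,0\rangle$, where $b_n=\binom{2n}{n}$. The amplitude
for the normalized state $|n,0\rangle$ therefore depends on $G$ alone. Keeping
only this state in the spin sum, we find
\begin{equation}
\sum_{\rm spins}|{\cal A}|^2\geq
\frac{(s-4M_\chi^2)^n}{b_nM_\chi^{2n}}\,|G(s)|^2 .
\label{e.spin}
\end{equation}
No choice of the other $2J$ form factors can cancel this contribution.

The $\chi$ pairs contribute
$\eta\sqrt{1-4M_\chi^2/s}\,\sum|{\cal A}|^2/32\pi^2$ to $\rho$, where $\eta=1$
if $\chi$ is self--conjugate and $\eta=2$ otherwise. All other states
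contribute positively, so $\rho\geq\Phi|G|^2$ with
\begin{equation}
\Phi(s)=\frac{\eta\,(s-4M_\chi^2)^{n+1/2}}{32\pi^2b_nM_\chi^{2n}\sqrt s}.
\end{equation}
We take $\Lambda>M_H$ for now. The sum rule (\ref{e.sum}) then gives
\begin{equation}
\int_{\Lambda^2}^\infty\Phi\,|G|^2\,ds\leq1-Z .
\label{e.norm}
\end{equation}
Near the Higgs pole we write $G\simeq r/(M_H^2-s)$. For $M_\chi<\frac12M_H$,
the partial width $\Gamma_n$ into the state $|n,0\rangle$ obeys
\begin{equation}
Z\Gamma_n=\frac{\pi\,\Phi(M_H^2)\,|r|^2}{M_H},\qquad
\Gamma_n\leq\Gamma_{\rm inv}.
\label{e.width}
\end{equation}

\section*{Dispersive constraints on the invisible width}

Equations (\ref{e.norm}) and (\ref{e.width}) constrain the same analytic
function at different energies. To connect them we use the variable
\begin{equation}
y=\sqrt{1-s/\Lambda^2},
\end{equation}
which maps the plane cut along $s\geq\Lambda^2$ onto ${\rm Re}\,y>0$. The point
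$s=0$ goes to $y=1$. We denote the images of $M_H^2$ and $4M_\chi^2$ by $y_H$
and $y_\chi$.

We first remove the rescattering cut. Let $\delta(s)$ be the phase, modulo
$\pi$, of $(M_H^2-s)\,G(s+i0)$ for $4M_\chi^2\leq s\leq\Lambda^2$. We take it
to be H\"older continuous and to vanish at threshold. When a single channel is
coupled, it is the nonresonant $\chi\chi$ phase shift. Define
\begin{equation}
\ln\Omega(y)=\frac1\pi\int_{-y_\chi}^{y_\chi}
\frac{\delta\big(\Lambda^2(1-y'^2)\big)}{y-y'}\,dy' .
\label{e.omnes}
\end{equation}
Both $\Omega$ and $1/\Omega$ are bounded. On the imaginary axis $|\Omega|=1$,
because the numerator is even in $y'$. On the rescattering cut $\Omega$ has the
phase $\delta$, so $G/\Omega$ is real there and, by Schwarz reflection, has no
discontinuity. We write $\Omega_0=\Omega(1)$ and $\Omega_H=|\Omega(y_H)|$. At
leading order in any perturbative model, $\delta=0$ and $\Omega=1$.

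Now consider
\begin{align}
F(y)&=N\left[\frac{y\,(y+y_\chi)^{2n+1}}{1+y}\right]^{1/2}\frac{G}{\Omega},
\nonumber\\
N^2&=\frac{\eta\,\Lambda^{2n+2}}{16\pi b_nM_\chi^{2n}} .
\label{e.F}
\end{align}
On the boundary $y=it$ one has $s=\Lambda^2|1+y|^2$,
$s-4M_\chi^2=\Lambda^2|y+y_\chi|^2$ and $|ds|=2\Lambda^2|y|\,|dt|$. The two
halves of the axis contribute equally, and Eq.~(\ref{e.norm}) becomes
\begin{equation}
\|F\|^2\equiv\frac1{2\pi}\int_{-\infty}^\infty|F(it)|^2dt\leq1-Z .
\end{equation}
The only singularity of $F$ in the half plane is the Higgs pole. We separate it,
\begin{equation}
F(y)=\frac{c}{y-y_H}+F_+(y).
\label{e.split}
\end{equation}
The remainder $F_+$ is analytic, polynomially bounded and square integrable on
the boundary. It therefore lies in the Hardy space $H^2$, and contours may be
closed on the right.\footnote{Polynomial boundedness is meant in the usual
tempered sense, both at infinity and on approaching the cut.} In particular
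$\int dt\,F_+(it)/(it+y_H)=0$, so the two terms in Eq.~(\ref{e.split}) are
orthogonal. It follows that
\begin{equation}
w+q\leq1-Z,\qquad w=\frac{|c|^2}{2y_H},\qquad q=\|F_+\|^2 .
\label{e.wq}
\end{equation}

Since $M_H^2-s=\Lambda^2(y^2-y_H^2)$, the residue of $G$ in the variable $y$ is
$r/(2\Lambda^2y_H)$. We insert this in Eq.~(\ref{e.F}) and eliminate $|r|^2$
with Eq.~(\ref{e.width}). The result is
\begin{equation}
w=a\,\frac{Z\Gamma_n}{\GSM},
\label{e.w}
\end{equation}
where, with $\beta=\sqrt{1-4M_\chi^2/M_H^2}$,
\begin{equation}
a=\frac{\GSM}{M_H}\left(\frac{\Lambda}{M_H}\right)^{2n-2}
\frac{(y_H+y_\chi)^{2n+1}}{4y_H^2(1+y_H)\,\beta^{2n+1}\,\Omega_H^2}.
\label{e.a}
\end{equation}
A Higgs decay to dark matter thus forces a spectral weight of at least $w$ to
appear above $\Lambda$. That weight is missing from the 125~GeV peak, and it
lowers the visible rates.

For light dark matter with negligible rescattering, the argument extends to the
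full width $\Gamma_\chi$ of $H\to\chi\chi$. Replace $s-4M_\chi^2$ by $s$ in
Eq.~(\ref{e.XY}). The spin sum is then $s^n$ times a constant, positive
definite form in the $G_k$. Diagonalizing this form gives, for $s\geq M_H^2$,
\begin{equation}
\sum_{\rm spins}|{\cal A}|^2=\frac{s^n}{b_nM_\chi^{2n}}
\sum_{j=0}^n|\tilde G_j|^2\left[1+O\!\left(\frac{M_\chi^2}{M_H^2}\right)\right].
\end{equation}
The $\tilde G_j$ are constant linear combinations of the $G_k$. The error is
uniform in the form factors, because the form is positive definite and finite
dimensional. Applying Eqs.~(\ref{e.F})--(\ref{e.w}) to each $\tilde G_j$ and
adding the weights, we obtain $aZ\Gamma_\chi/\GSM\leq1-Z$.

Let $R_\chi$ be the contribution of $H\to\chi\chi$ to $\Rinv$. As in
Eq.~(\ref{e.rates}), we have $Z\Gamma_\chi/\GSM=Z^2R_\chi/\mu\geq\mu R_\chi$
and $1-Z\leq1-\mu-R_\chi$. Hence, up to relative corrections of order
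$M_\chi^2/M_H^2$,
\begin{equation}
R_\chi\leq\frac{1-\mu}{1+a\mu}.
\label{e.R}
\end{equation}

We use $M_H=125$~GeV and $\GSM=4.1$~MeV \cite{YR4}. With Gaussian errors, the
lower end of the central 95\% interval of Eq.~(\ref{e.mu}) is $\mu=0.890$.
Equation~(\ref{e.R}) then gives
\begin{equation}
R_\chi\leq
\begin{cases}
0.014 & J=1,\ \Lambda=30~{\rm TeV},\\
0.038 & J=\frac32,\ \Lambda=1~{\rm TeV},\\
2.3\times10^{-4} & J=2,\ \Lambda=1~{\rm TeV},
\end{cases}
\end{equation}
corresponding to $a=7.6$, $2.1$ and $540$. These values lie below both the
direct limit $0.107$ and the indirect limit $0.062$. For $J\leq\frac12$, $a$ is
negligible and we only recover $R_\chi\leq1-\mu$. Perturbative unitarity is
known to restrict the mediator mass in specific vector models, where it can be
more stringent \cite{LLM,ADK}. Equation~(\ref{e.R}) needs neither a model nor
weakly coupled mediators.

\section*{Higgs signal strength and direct detection}

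It is convenient to define
\begin{equation}
C_n=\frac{8f_N^2m_p^4\,b_nM_\chi^{2n}}{\eta\,v^2(M_\chi+m_p)^2}.
\end{equation}
As a first check, suppose that the couplings are contact interactions, so that
$G=r/(M_H^2-s)$ between $s=0$ and $M_H^2$. Equations (\ref{e.sigma}) and
(\ref{e.width}) then give
\begin{equation}
\sSI=\frac{C_nZ\Gamma_n}{M_H^{2n+3}\beta^{2n+1}}
\leq\frac{C_n\Gamma_{\rm inv}}{M_H^{2n+3}\beta^{2n+1}}.
\label{e.contact}
\end{equation}
For $n=0$ and $1$ these are the standard scalar and Majorana relations
\cite{DLMQ,CMS14}. The coefficient $b_n$ cannot be lowered for any spin. The
monomials in Eq.~(\ref{e.ff}) span all spin states with zero projection, so
constant couplings can be chosen such that the Higgs boson produces only
$|n,0\rangle$.

For a vector, this choice is ${\cal A}\propto3X^2-\beta^2Y^2$, a combination of
$H^\dagger HV_\mu V^\mu$ and $H^\dagger HV_{\mu\nu}V^{\mu\nu}$. The first
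operator alone gives $X^2-Y^2$, for which $b_2=6$ is replaced by $4$ at small
mass. The usual vector curve can therefore be exceeded by a factor $\frac32$
even within the effective theory.

We now drop the contact approximation. Cauchy's formula and the Schwarz
inequality give
\begin{equation}
|F_+(1)|=\left|\frac1{2\pi}\int_{-\infty}^\infty\frac{F_+(it)\,dt}{1-it}\right|
\leq\sqrt{\frac q2}.
\end{equation}
From Eqs.~(\ref{e.sigma}) and (\ref{e.F}) we have
$\sSI=2\sigma_\Lambda|F(1)|^2$, where
\begin{equation}
\sigma_\Lambda=\frac{C_n\,\Omega_0^2}{2(1+y_\chi)^{2n+1}\Lambda^{2n+2}}.
\end{equation}
Evaluating Eq.~(\ref{e.split}) at $y=1$, with $|c|=\sqrt{2y_Hw}$, we get
\begin{equation}
\sSI\leq\sigma_\Lambda\big(K\sqrt w+\sqrt q\big)^2,\qquad
K=\frac{2\sqrt{y_H}}{1-y_H}.
\label{e.two}
\end{equation}
Equality holds for $F_+\propto1/(1+y)$ with the sign of $c$, so analyticity
allows nothing better at given $w$ and $q$.\footnote{We do not claim that a
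field theory realizes this extremal function. Further input, such as searches
for heavy scalars or a bound on the Higgs quartic coupling, could tighten the
result.}

Equations (\ref{e.rates}) and (\ref{e.w}) imply $w\leq a\Rinv/\mu$. A direct
search for invisible decays therefore controls the first term of
Eq.~(\ref{e.two}), but not the second. The visible rate controls both:
\begin{equation}
1-\mu\geq(1-Z)+\Rinv\geq q+w\,\frac{a+\mu}{a}.
\end{equation}
By the Schwarz inequality,
\begin{equation}
\big(K\sqrt w+\sqrt q\big)^2\leq
\Big(1+\frac{K^2a}{a+\mu}\Big)\Big(q+w\,\frac{a+\mu}{a}\Big),
\end{equation}
and we arrive at
\begin{equation}
\boxed{\;\sSI\leq(1-\mu)\,\sigma_\Lambda\left[1+\frac{K^2a}{a+\mu}\right].\;}
\label{e.main}
\end{equation}

Two cases remain. If $M_\chi\geq\frac12M_H$ the decay is closed, but
Eqs.~(\ref{e.wq}) and (\ref{e.two}) still hold. Using $w+q\leq1-\mu$, we obtain
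Eq.~(\ref{e.main}) with $a=\infty$. If $\Lambda\leq M_H$, the Higgs peak lies
on the boundary of the half plane and there is no pole to subtract. Its SM
decays carry the weight $\mu$ in Eq.~(\ref{e.sum}), so $\|F\|^2\leq1-\mu$, and
Eq.~(\ref{e.main}) holds with $K=0$. The bound thus covers every
$\Lambda>2M_\chi$. For $M_\chi\ll M_H\ll\Lambda$ and $\Omega=1$, one has
$\sigma_\Lambda\simeq C_n/(2\Lambda)^{2n+2}$ and $K\simeq(2\Lambda/M_H)^2$,
which gives Eq.~(\ref{e.simple}).

\begin{table*}
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{c|c|ccc|c|c}
 & \multicolumn{4}{c|}{$M_\chi=1$ GeV} & $M_\chi=40$ GeV & $M_\chi=100$ GeV\\
$J$ & single operator & $\Lambda=0.3$ TeV & $\Lambda=1$ TeV & $\Lambda=30$ TeV
& $\Lambda=1$ TeV & $\Lambda=1$ TeV\\ \hline
$0$ & $2.2\times10^{-43}$ & $2.6\times10^{-40}$ & $2.4\times10^{-41}$
& $2.5\times10^{-43}$ & $5.4\times10^{-44}$ & $5.7\times10^{-40}$\\
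$1/2$ & $2.8\times10^{-47}$ & $1.5\times10^{-45}$ & $4.0\times10^{-47}$
& $2.8\times10^{-47}$ & $2.6\times10^{-46}$ & $2.9\times10^{-42}$\\
$1$ & $3.6\times10^{-51}$ & $1.7\times10^{-50}$ & $5.3\times10^{-51}$
& $5.8\times10^{-52}$ & $1.1\times10^{-46}$ & $2.2\times10^{-44}$\\
$3/2$ & -- & $9.7\times10^{-55}$ & $3.3\times10^{-55}$
& $6.0\times10^{-61}$ & $4.1\times10^{-48}$ & $1.9\times10^{-46}$\\
$2$ & -- & $1.3\times10^{-58}$ & $4.2\times10^{-61}$
& $5.8\times10^{-70}$ & $6.2\times10^{-51}$ & $1.7\times10^{-48}$\\ \hline
\end{tabular}
\caption{Upper limits on $\sSI$ in cm$^2$ at 90\% CL from Eq.~(\ref{e.main}),
for $\eta=1$, $\Omega=1$ and $\mu\geq0.906$. The column ``single operator'' is
the conventional conversion of the ATLAS limit
${\rm BR}(H\to{\rm inv})<0.093$ \cite{ATLASinv}. For $M_\chi\ll M_H$ the
entries scale as $M_\chi^{4J}/(M_\chi+m_p)^2$.}
\label{t.limits}
\end{table*}

Table~\ref{t.limits} evaluates Eq.~(\ref{e.main}) for $m_p=0.938$~GeV and
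$f_N=0.308$. The error of $0.018$ on $f_N$ \cite{fN} amounts to 12\% on every
entry. The bound decreases with $\mu$, so we insert the lower end of the
central 90\% interval, $\mu=0.906$. The deficit $0.094$ almost coincides with
the ATLAS 90\% CL limit on the invisible branching fraction, $0.093$. The
differences between the columns therefore come from the theory alone.

For light vectors the bound is remarkably stable. The factor $M_\chi^4$, which
makes the LHC limit so strong at low mass, survives in every completion. With
mediators above 1~TeV the usual curve cannot be exceeded by more than a factor
of $1.5$, and with mediators above 300~GeV by more than a factor of $5$. Above
$\Lambda\simeq7.5$~TeV our bound is stronger than the usual curve, by a factor
of $6$ at 30~TeV. For light fermions the usual curve also holds to within a
factor of $1.5$ once $\Lambda\geq1$~TeV.

For scalars, the second term of Eq.~(\ref{e.simple}) dominates up to
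$\Lambda\simeq10$~TeV. A simple model shows that this term is needed. Add a
singlet $S$ of mass $M_S\gg M_\chi$ that mixes with $h$ through an angle
$\theta$. Choose the renormalizable couplings $H^\dagger H\chi^2$ and $S\chi^2$
so that they cancel for the 125~GeV state. Then $\Rinv=0$ and
$1-\mu=\sin^2\theta$, while $S$ exchange gives
\begin{equation}
\sSI=C_0\sin^2\theta\,\frac{\Gamma(S\to\chi\chi)}{M_S^3}.
\end{equation}
This is a fraction $4\Gamma(S\to\chi\chi)/M_S$ of the second term at
$\Lambda\simeq M_S$. For $M_\chi=1$~GeV, $M_S=1$~TeV, $\sin^2\theta=0.04$ and a
width of 30~GeV, it equals $1.2\times10^{-42}$~cm$^2$. That is more than five
times the conventional limit, in a model with no invisible Higgs decays at all.

For higher spins the LHC competes with xenon detectors even where these are
most sensitive. The strongest LZ limit of Ref.~\cite{LZ} is
$2.2\times10^{-48}$~cm$^2$, at 40~GeV. At that mass our bound is about 350
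times lower for $J=2$ and $\Lambda=1$~TeV. For $J=\frac32$ it reaches
$9\times10^{-49}$~cm$^2$ at $\Lambda=1.5$~TeV. The spin--2 bound remains below
the LZ limit at $M_\chi=100$~GeV, where invisible decays give no information.
At these spins, other consistency conditions may forbid a large ratio
$\Lambda/M_\chi$ \cite{AHH,FIM}. Equation~(\ref{e.main}) should then be used
with the smaller $\Lambda$.

Finally, rescattering enters only through $\Omega_0$ and $\Omega_H$. If
$|\delta|\leq\delta_{\max}$, Eq.~(\ref{e.omnes}) gives
\begin{equation}
\Omega_0\leq\left(\frac{1+y_\chi}{1-y_\chi}\right)^{\delta_{\max}/\pi},
\end{equation}
which suffices to use Eq.~(\ref{e.main}) with $a=\infty$. As an explicit
example, take light dark matter with a phase $\delta=\delta_0\,s/\Lambda^2$.
Then
\begin{equation}
\ln|\Omega|=\frac{\delta_0}{\pi}\left[2y+(1-y^2)\ln\frac{1+y}{1-y}\right].
\end{equation}
Even for $\delta_0=1$, at $\Lambda=1$~TeV, one finds $\Omega_0^2=3.6$ and
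$\Omega_0^2/\Omega_H^2=0.96$. No limit is weakened by more than a factor of
$3.6$, and the vector limit changes by a few percent.

\section*{Conclusions}

For dark matter of any spin, one form factor governs both spin--independent
scattering and pair production in the state of maximal total spin. The Higgs
signal strength limits this form factor on the Higgs pole and, through the
spectral sum rule, at all higher energies. Analyticity then limits it at zero
momentum transfer.

The resulting bound, Eq.~(\ref{e.main}), replaces the three single--operator
relations used since Ref.~\cite{DFMQ} by one inequality for all spins and all
mediators above $\Lambda$. It also applies when the Higgs boson is too light to
decay to dark matter. With weak rescattering and mediators above 1~TeV, the
published limits on light fermions and vectors are independent of the
completion to within a factor of $1.5$. The scalar limit requires a
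considerably larger gap. For $J\geq1$ and large $\Lambda$, the bounds on both
$\sSI$ and the $H\to\chi\chi$ rate are stronger than the existing LHC limits.
Both are nearly proportional to the allowed deficit $1-\mu$, and will tighten
as the Higgs rates are measured and predicted more precisely.

\begin{thebibliography}{99}

\bibitem{ATLASmu} ATLAS Collaboration, arXiv:2608.07332.

\bibitem{DFMQ} A.~Djouadi, A.~Falkowski, Y.~Mambrini and J.~Quevillon,
Eur.\ Phys.\ J.\ C {\bf 73}, 2455 (2013), arXiv:1205.3169.

\bibitem{DLMQ} A.~Djouadi, O.~Lebedev, Y.~Mambrini and J.~Quevillon,
Phys.\ Lett.\ B {\bf 709}, 65 (2012), arXiv:1112.3299; see also S.~Kanemura,
S.~Matsumoto, T.~Nabeshima and N.~Okada, Phys.\ Rev.\ D {\bf 82}, 055026 (2010).

\bibitem{ATLASinv} ATLAS Collaboration, Phys.\ Lett.\ B {\bf 842}, 137963
(2023), arXiv:2301.10731.

\bibitem{CMSinv} CMS Collaboration, arXiv:2303.01214.

\bibitem{BP} T.~Biek\"otter and M.~Pierre, arXiv:2208.05505.

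\bibitem{Gfitter} Y.~Fischer {\it et al.} (Gfitter Group), arXiv:2607.09861.

\bibitem{BKP} S.~Baek, P.~Ko and W.-I.~Park, arXiv:1405.3530.

\bibitem{ADK} G.~Arcadi, A.~Djouadi and M.~Kado, arXiv:2001.10750 and
arXiv:2101.02507.

\bibitem{Zaazoua} M.~Zaazoua, L.~Truong, K.~A.~Assamagan and F.~Fassi,
arXiv:2107.01252.

\bibitem{Criado} J.~C.~Criado, N.~Koivunen, M.~Raidal and H.~Veerm\"ae,
arXiv:2010.02224.

\bibitem{FIM} A.~Falkowski, G.~Isabella and C.~S.~Machado, arXiv:2011.05339.

\bibitem{Okubo} N.~N.~Meiman, Sov.\ Phys.\ JETP {\bf 17}, 830 (1963);
S.~Okubo, Phys.\ Rev.\ D {\bf 3}, 2807 (1971).

\bibitem{BGL} C.~G.~Boyd, B.~Grinstein and R.~F.~Lebed,
Phys.\ Rev.\ Lett.\ {\bf 74}, 4603 (1995).

\bibitem{Caprini} I.~Caprini, Eur.\ Phys.\ J.\ C {\bf 13}, 471 (2000).

\bibitem{vdB} J.~J.~van der Bij and S.~Dilcher, Phys.\ Lett.\ B {\bf 638}, 234
(2006).

\bibitem{Hhat} C.~Englert, G.~F.~Giudice, A.~Greljo and M.~McCullough,
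arXiv:1903.07725.

\bibitem{HMS} U.~Haisch, S.~Martellini and B.~A.~Stefanek, arXiv:2611.15807.

\bibitem{AHH} N.~Arkani-Hamed, T.-C.~Huang and Y.-t.~Huang, arXiv:1709.04891.

\bibitem{Hepp} K.~Hepp, Helv.\ Phys.\ Acta {\bf 37}, 55 (1964).

\bibitem{YR4} D.~de Florian {\it et al.}, arXiv:1610.07922.

\bibitem{LLM} O.~Lebedev, H.~M.~Lee and Y.~Mambrini, arXiv:1111.4482.

\bibitem{CMS14} CMS Collaboration, arXiv:1404.1344.

\bibitem{fN} M.~Hoferichter, P.~Klos, J.~Men\'endez and A.~Schwenk,
Phys.\ Rev.\ Lett.\ {\bf 119}, 181803 (2017).

\bibitem{LZ} LZ Collaboration, Phys.\ Rev.\ Lett.\ {\bf 135}, 011802 (2025),
arXiv:2410.17036.

\end{thebibliography}

\end{document}
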